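\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[The closed period annulus of $Q_4$]{On the cyclicity of the closed period annulus of quadratic codimension four centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a quadratic system sufficiently close to a system with a codimension four center $Q_4$ has at most three limit cycles around that center, however large they are. The closed period annulus and the polycycle at infinity which bounds it both have cyclicity exactly three. This holds for every center in $Q_4$, including the one whose polycycle contains a nilpotent point. For a generic center the perturbed system has no other limit cycle in the plane. Meng and Zhao recently obtained the bound three for compact subsets of the open annulus.
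\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Quadratic systems with a center form four families: Hamiltonian, reversible, generalized Lotka--Volterra and codimension four \cite{Zo}. This paper deals with the last one, denoted by $Q_4$. In a complex coordinate its normal form is
\begin{equation}\label{Q4}
\dot z=-iz+4z^2+2|z|^2+\alpha\bar z^2,\qquad |\alpha|=2 .
\end{equation}
The center is \emph{generic} if $\alpha\notin\mathbb R$. For $\alpha=\pm2$ it is also reversible.

The period annulus $\cP$ of \eqref{Q4} is unbounded. Let $\Gamma$ be its outer boundary in the Poincar\'e disc. If $\alpha\ne-2$, then $\Gamma$ is a polycycle with two hyperbolic saddles at infinity. If $\alpha=-2$, it is a hemicycle, made of a line and half of the equator, and it also contains a nilpotent point. A small quadratic perturbation can create limit cycles near

(a) the center,

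(b) the closed orbits in $\cP$,

(c) the polycycle $\Gamma$.

\noindent The \emph{cyclicity} of a compact set is the largest number of limit cycles that arbitrarily small quadratic perturbations can produce in arbitrarily small neighborhoods of it.

Bautin \cite{B} showed that (a) gives at most three limit cycles. For (b), \.Zo\l\k{a}dek \cite{Zo} conjectured the bound three, and Iliev \cite{I97,I98} proved it for $\alpha=\pm2$. For generic centers Gavrilov and Iliev \cite{GI} obtained the bound eight. Zhao \cite{Z} lowered it to five and gave an example with three. Meng and Zhao \cite{MZ} have recently proved the sharp bound three. All these results on (b) concern compact subsets of the open annulus.

Such results do not control (c), since a polycycle with two saddles can produce limit cycles which are not detected by the Melnikov function \cite{DR}. For $\alpha=2$ the polycycle belongs to a reversible family studied by \'Swirszcz \cite{S}, who found cyclicities two and three. Hyperbolic hemicycles are treated in \cite{MV}. For center graphics through a triple nilpotent point even finite cyclicity is delicate, see \cite{RR}. We know of no earlier sharp bound for (c) when $\alpha\neq2$, or for (a), (b) and (c) together. We prove the following.

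\begin{theorem}\label{main}
For every $\alpha$ with $|\alpha|=2$, system \eqref{Q4} has a neighborhood $\mathcal U$ in the space of all quadratic systems with the following properties.
\begin{itemize}
\item[(i)] A system in $\mathcal U$ has at most three limit cycles, counted with multiplicity, around its singular point near the origin.
\item[(ii)] If $\alpha\notin\mathbb R$, it has no other limit cycle in the plane.
\item[(iii)] There are systems arbitrarily close to \eqref{Q4} with three limit cycles arbitrarily close to $\Gamma$.
\end{itemize}
In particular, the closed annulus $\overline{\cP}$ and the polycycle $\Gamma$ both have cyclicity three.
\end{theorem}

The proof rests on an exact divergence identity for the perturbed system, of the kind introduced by Cherkas (see \cite{CGS}). It expresses the multiplier of an orbit through the four coefficients of a cubic polynomial, and so replaces the analysis of the Bautin ideal and of higher order Melnikov functions. At the nilpotent point we rescale the family, in the spirit of \cite{RR}.

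Section 2 contains the identity. In Section 3 we count the zeros of the generating function. Section 4 gives the expansions near $\Gamma$ and treats (c) for $\alpha\ne-2$. Section 5 treats (c) for $\alpha=-2$. Theorem \ref{main} is proved in Section 6, and in Section 7 we show that (ii) fails for $\alpha=-2$. Zeros are always counted with multiplicity.

\section{A normal form and a divergence identity}

Replacing $(z,t)$ by $(-\bar z,-t)$ if necessary, we write
\[
\alpha=-2\Big(\frac{1-ia}{1+ia}\Big)^2,\quad 0\le a\le1,\qquad m=1-a^2,\qquad k=\frac{m^2}{(1+a^2)^2}.
\]
Thus $a=0$ and $a=1$ correspond to $\alpha=-2$ and $\alpha=2$. For $z=\xi+i\eta$ put
\[
U=a+\frac{4(m\xi-2a\eta)}{1+a^2},\qquad V=1-\frac{8(a\xi+\eta)}{1+a^2}.
\]
Then \eqref{Q4} becomes
\begin{equation}\label{UV}
\dot U=U^2-aUV+\tfrac m2(1-V),\qquad \dot V=(3V-1)U-2aV^2,
\end{equation}
with the center at $(a,1)$ and divergence $5(U-aV)$. Let
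\[
y=\tfrac12(3V-1),\qquad \psi=U^2+mV,\qquad \varphi=2m^2y+2aU(2U^2+3mV).
\]
We have $\dot\psi=2(U-aV)\psi$ and $\dot\varphi=3(U-aV)\varphi$. Define a first integral $s$ by
\begin{equation}\label{s}
1-s=\frac{m^2y^2+2ayU(2U^2+3mV)-3a^2U^2V^2-4a^2mV^3}{\psi^3}.
\end{equation}
It satisfies
\begin{equation}\label{ds}
\frac{\varphi}{2(1+a^2)\psi^{3/2}}=\sqrt{1-ks},\qquad
\frac{\dot V\,dU-\dot U\,dV}{\psi^{5/2}}=\frac{ds}{3(1+a^2)\sqrt{1-ks}} .
\end{equation}
The center is $s=0$, and $\cP$ is filled by ovals $\gamma_s$, $0<s<1$.

In the coordinates $x=3U-\frac{4a}3(y+1)$ and $y$, system \eqref{UV} takes the form
\begin{equation}\label{X}
\dot x=px^2+P_1(y)x+P_0(y),\qquad \dot y=xy-\beta,
\end{equation}
where $P_1=qy+\epsilon$, $P_0=ey^2-fy+g$ and
\[
(p,q,e,\epsilon,f,g,\beta)=\Big(\tfrac13,\ -\tfrac{10a}9,\ -\tfrac{8a^2}{27},\ \tfrac{5a}9,\ 1-\tfrac{23a^2}{27},\ 1-\tfrac{11a^2}{27},\ \tfrac a3\Big).
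\]
We call this system $X_a$.

For $a=0$ the ovals fill the half-plane $y>0$. For $a>0$ they fill a region $\{y>0,\ U>U_\Gamma(y)\}$, where $U_\Gamma\to\infty$ as $y\to0$ and $U_\Gamma\sim aV/2$ as $y\to\infty$. Indeed, $U_\Gamma=3V^2/(4y)$ if $a=1$. If $0<a<1$, the boundary $\varphi=4a\psi^{3/2}$ is given by
\[
\sqrt m\,yV^{-3/2}=a(2+\theta)(1-\theta)^{1/2}(1+\theta)^{-3/2},\qquad \theta=U/\sqrt\psi\in(-1,1),
\]
and the right side decreases from $\infty$ to $0$. So for $a>0$ the polycycle $\Gamma$ consists of one finite orbit and an arc of the equator. The arc runs from the saddle $S_1$ at the end of the positive $x$-axis to the saddle $S_2$ in the direction $(-a/3,1)$. At both saddles the eigenvalue along the equator is $-2$ times the other one. Also $\psi\asymp1+x^2+y^2$ on $\cP$.

Every quadratic system $X$ near $X_a$ is brought to the form \eqref{X} by an affine map near the identity. To see this, move the singular point at infinity near $S_1$ back to $S_1$. Then $\dot y$ has no term in $x^2$, so it is a product of two affine functions plus a constant, and we take the factors as coordinates. From now on $X$ has the form \eqref{X}. We call its singular point near the center the \emph{focus}, even if it is a center.

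\begin{lemma}\label{div}
Let $\lambda=1+\frac1{2p}$ and $C=\frac12x^2+C_1(y)x+C_0(y)$, where the polynomials $C_1$ and $C_0$ are determined by
\[
pC_1-yC_1'=\big(1-\tfrac1{2\lambda}\big)P_1,\qquad
2pC_0-yC_0'=P_0+\big(1-\tfrac1\lambda\big)P_1C_1-\beta C_1'.
\]
Then $C$ is quadratic and
\begin{equation}\label{id}
\operatorname{div}(C^{-\lambda}X)=\lambda C^{-\lambda-1}N(y),\qquad
N=\tfrac1\lambda P_1C_0-P_0C_1+\beta C_0'=\sum_{j=0}^3n_jy^j .
\end{equation}
For $X_a$ we have $\lambda=\frac52$, $C=\frac92\psi$ and $N=0$.
\end{lemma}

\begin{proof}
The identity reads $C\,(2px+P_1/\lambda)-X(C)=N$. Comparing the coefficients of $x^2$, $x$ and $1$ gives the three formulas. For $X_a$ the polynomial $\frac92\psi$ satisfies it with $N=0$, and $C$ is unique.
\end{proof}

A closed orbit of a quadratic system is convex and surrounds exactly one singular point, which is a focus or a center \cite{Co}. The line $y=0$ is invariant or without contact. Hence a closed orbit around the focus lies in $y>0$. Its highest point $(\beta/Y,Y)$ lies on the part $\Sigma$ of the isocline $xy=\beta$ above the focus. We call $Y$ the \emph{height} of the orbit, and use it as a coordinate on $\Sigma$.

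Let $\Sigma'$ be a transversal segment. Suppose that the orbit through $Y\in\Sigma$ first meets $\Sigma'$ at $P_+$ in forward time and at $P_-$ in backward time, and that $C>0$ on the arc $P_-P_+$. Let $\Phi$ be a primitive on $\Sigma'$ of the flux of $C^{-\lambda}X$. Put
\[
\Delta=\Phi(P_+)-\Phi(P_-),\qquad A_j=\int_{P_-}^{P_+}\frac{y^j\,dt}{C},\qquad \Theta=\sum_{j=0}^3n_jA_j .
\]
Limit cycles correspond to zeros of $\Delta(Y)$, with the same multiplicity. By \eqref{id} and Liouville's formula, $\Delta'=\big(\exp(\lambda\Theta)-1\big)(\Phi\circ P_-)'$. Therefore
\begin{equation}\label{rolle}
\Delta'\text{ and }\Theta\text{ have the same zeros}.
\end{equation}
If $C>0$ on the region $D$ bounded by the arc and $\Sigma'$, Green's formula gives
\begin{equation}\label{green}
\Delta=\pm\lambda\iint_DN\,C^{-\lambda-1}\,dx\,dy .
\end{equation}

\section{Zeros of the generating function}

In this section $C=\frac92\psi$, and $N$ is an arbitrary polynomial of degree at most three. The \emph{generating function} is
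\[
M(s)=\iint_{\operatorname{int}\gamma_s}N(y)\,C^{-7/2}\,dx\,dy=\sum_{j=0}^3n_jM_j(s).
\]
It is analytic at $s=0$, and $M(0)=0$.

\begin{lemma}\label{inj}
If $N\ne0$, then $M\not\equiv0$.
\end{lemma}

\begin{proof}
Put $\tilde U=Uy^{-1/3}$ and $\zeta=Vy^{-2/3}$. By \eqref{s}, $s$ is a function of $(\tilde U,\zeta)$. The form $C^{-7/2}dx\,dy$ is a positive function of $(\tilde U,\zeta)$ times $y^{-2}d\tilde U\,dy$. Write $\zeta=1+\omega^2$, with $\omega$ analytic and increasing in $y$, and $Ny^{-2}dy=b(\omega)\,d\omega$. The ovals are symmetric in $\omega$. If the even part of $b$ were nonzero, it would have a fixed sign for small $\omega\ne0$, and $M$ would be nonzero for small $s>0$. So $M\equiv0$ implies $\int_y^{\bar y}Ny^{-2}dy=0$ whenever $\zeta(y)=\zeta(\bar y)$. As $y\to0$ we have $\bar y\asymp y^{-2}$, and the four terms of this integral have different orders of growth. Hence $N=0$.
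\end{proof}

Let $\tau=1-s$, $F={}_2F_1(\frac16,\frac56;1;s)$ and $E={}_2F_1(\frac16,\frac56;2;s)$, so that $(sE)'=F$ and $\tau F'=\frac5{36}E$. Let
\[
\cL=(1-ks)\,\tau\frac{d^2}{ds^2}-\frac{1-k}2\frac d{ds}+\frac{5k}{36}.
\]
Define $K_1,K_2$ by $\cL K_1=F$, $\cL K_2=sF'$ and $K_j(0)=K_j'(0)=0$. Put
\[
\cW=\langle F,sE,K_1,K_2\rangle,\qquad \cW_0=\langle sE,K_1,K_2\rangle .
\]
The four generators vanish at $s=0$ to orders $0,1,2,3$, and they depend continuously on $k\in[0,1]$. The hypergeometric equation gives
\begin{equation}\label{rel}
\cL(sE)=\tau F'-\tfrac{1-k}2F,\qquad sF=sE+\tfrac5{36}K_1+\tfrac{1-k}2K_2 .
\end{equation}

\begin{lemma}\label{inW}
For every $a\in[0,1]$, the function $G=(1-ks)^{3/2}\big(M/\sqrt{1-ks}\,\big)'$ belongs to $\cW$. If $0<a<1$, every $M$ is the first nonzero Melnikov function of some quadratic perturbation of $X_a$.
\end{lemma}

\begin{proof}
Let $0<a<1$, $\kappa=1/(1-k)$ and $h=-\frac23\sqrt{1-ks}$. We quote \cite[Theorem 2(iii)]{I98} and \cite[Sections 2, 3]{GI}, in the notation of \cite{GI}. The first nonzero Melnikov functions of quadratic perturbations fill a four-dimensional space of elliptic integrals $I(h)$, and $h\,dI/dh-I$ runs over the span of
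\[
I_{0,0}',\qquad h^2I_{0,0}',\qquad I_{1,1}',\qquad J=-4hI_{-1,0}'+(3\kappa h^2-4)I_{-1,1}' .
\]
Normalize the common value of the $I_{i,j}'$ at the center to $1$. The Picard--Fuchs equations of \cite{GI} then give
\[
I_{0,0}'=F,\qquad I_{1,1}'=\tau F+\tfrac56sE,\qquad J=\tfrac43(\kappa-1)\tau F-\tfrac{10}{27}kK_1 .
\]
This form of the last relation appears in \cite[Section 4]{MZ}. By \eqref{rel} the span is $\cW$.

By \eqref{ds} and \eqref{green} every $I$ is a function $M$. The dimensions agree, so the two spaces coincide. Moreover $h\,dM/dh-M=-2G/k$. This proves the lemma for $0<a<1$. The first assertion extends to $a=0,1$ by continuity.
\end{proof}

A $d$-dimensional space of analytic functions is \emph{Chebyshev} on an interval if its nonzero elements have at most $d-1$ zeros there. This holds if it has an ordered basis whose successive Wronskians do not vanish.

For $0<k<1$ and the interval $(0,1)$, the first assertion below is the key result of \cite{MZ}. We also need $k=0,1$ and the behavior at $s=1$, so we give a proof. Like theirs, it examines a hypothetical zero of the Wronskian by a comparison argument for $\cL$.

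\begin{proposition}\label{cheb}
For every $k\in[0,1]$, the space $\cW$ is Chebyshev on $(-\delta,1)$ for some $\delta>0$. If $k<1$, its only elements that are $o(\tau^{1/2})$ at $s=1$ are the multiples of $\tau F$.
\end{proposition}

\begin{proof}
We begin with two preparations. By Euler's integral, $E$ is a positive multiple of $\int_0^1t^{-1/6}(1-t)^{1/6}(1-st)^{-1/6}dt$. So it has no zeros in the plane cut along $[1,\infty)$, or on the edges of the cut. On the cut, $\operatorname{Im}(E'\bar E)$ is a Wronskian of two solutions, hence a constant multiple of $s^{-2}$. Also $E'/E$ is $O(1/s)$ at infinity and $O(\ln\tau)$ at $1$. Cauchy's formula and $E'(0)>0$ give
\[
\frac{E'}E=\int_1^\infty\frac{\varrho(t)\,dt}{t-s},\qquad\varrho>0 .
\]
We have $F/F'=\frac{36}5\tau(1+sE'/E)$. Put $S=\tau^2E'/E$. Differentiation under the integral shows that on $[0,1)$
\begin{equation}\label{signs}
(F/F')''<0,\qquad S>0,\qquad S'<0,\qquad S''>0 .
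\end{equation}
A direct computation gives
\begin{equation}\label{super}
\cL(\tau F)=SF'+\tfrac{1-k}2(F-3\tau F'),\qquad F-3\tau F'=F-\tfrac5{12}E>0 .
\end{equation}

Next let $\cL v=0$, $v(0)=1$, $v'(0)=0$, and put $w=\sqrt{\tau/(1-ks)}$. Since $\cL\sqrt\tau=-\frac k9\sqrt\tau$, the weighted Wronskian $w\tau(v/\sqrt\tau)'$ does not decrease while $v>0$, and it starts at $\frac12$. Thus $v\ge\sqrt\tau$, and $v(1)>0$ if $k<1$. Define $\xi$ by $d\xi=ds/(wv^2)$. Then $\cL G$ is a positive function times $d^2(G/v)/d\xi^2$.

\emph{Step 1. No nonzero $G\in\cW_0$ has a triple zero $s_0\in(0,1)$.}
Suppose there is one. By \eqref{rel}, $\cL G=(c_0+c_1s)F'+c_2F$ with $c_0=G'(0)$. We may assume $c_2\le0$. Then $\cL G/F'$ is convex by \eqref{signs}, and it vanishes at $s_0$. The function $G/v$ has a zero at $0$ and a double zero at $s_0$, so $\cL G$ changes sign at some $s_1\in(0,s_0)$. By convexity, $\cL G>0$ on $[0,s_1)$ and $\cL G<0$ on $(s_1,s_0)$. Hence $G(s_1)<0$. Since $G/v$ is convex in $\xi$ up to $s_1$, we get $c_0<0$. Then $\cL G(0)=c_0F'(0)+c_2<0$, a contradiction.

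Let $k<1$. Then $\cW=\langle F,sF,sE,K_1\rangle$, and $\cL$ has exponents $0,\frac12$ at $s=1$. So each element of $\cW$ is a combination of $\ln\tau$, $1$ and $\tau^{1/2}$ plus $O(\tau\ln\tau)$. If $G\in\cW_0$ is $O(\tau\ln\tau)$, then $\cL G/F'\to0$ and $G/v$ has a double zero in $\xi$ at $s=1$. The argument above, with $s_0=1$, gives $G=0$. This proves the second assertion.

It follows that for $k<1$ the space $\cW$ has a basis $\phi_0,\phi_1,\phi_2,\phi_3=\tau F$ with leading terms $\ln\tau$, $1$, $\tau^{1/2}$, $\tau\ln\tau$, up to constant factors. For $k=1$ we have $\cL(sF')=(\frac5{36}+2s)F'+\frac5{18}F$, so $sF'\in\cW$. In that case we take the basis $sF',F,sE,\tau F$, with leading terms $\tau^{-1}$, $\ln\tau$, $1$, $\tau\ln\tau$.

\emph{Step 2. If $G\in\cW$ has $G(0)=1$ and a zero of order at least four at $s_0\in(0,1)$, then $G^{(4)}(s_0)>0$.}
Suppose $G^{(4)}(s_0)\le0$. Write $G=\tau F-G_0$ with $G_0\in\cW_0$, and $\cL G=(S-T)F'$. By \eqref{super},
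\[
\cL G_0=TF'+\tfrac{1-k}2(F-3\tau F').
\]
So $T$ is a combination of $1$, $s$ and $F/F'$, and $T''$ has a fixed sign. At $s_0$ we have $T=S>0$, $T'=S'<0$ and $T''\ge S''>0$. Hence $T>0$ on $[0,s_0]$, and $G_0/v$ is convex in $\xi$ there. At $s_0$ it is tangent to $\tau F/v$. The latter function is positive, convex in $\xi$ and tends to $0$ at $s=1$, so it decreases. Therefore $G_0(0)>0$, a contradiction.

\emph{Step 3.} By Step 1, for each $s_0\in(0,1)$ there is a unique $G_{s_0}\in\cW$ with $G_{s_0}(0)=1$ and a triple zero at $s_0$. The Wronskian of $\cW$ vanishes exactly where $\chi(s_0)=G_{s_0}'''(s_0)$ does. At such a point $\partial G_{s_0}/\partial s_0$ lies in $\cW_0$ and has a triple zero, so it is zero. Thus $\chi'(s_0)=G_{s_0}^{(4)}(s_0)>0$ at every zero of $\chi$.

The expansions of the $\phi_j$ can be differentiated termwise. By repeated division and differentiation, functions close to an element of $\cW$ with leading term $\phi_j$ have at most $j$ zeros in a fixed neighborhood of $1$. Applying this to the limit points of $G_{s_0}/\|G_{s_0}\|$, we see that $G_{s_0}\to\tau F$ as $s_0\to1$, and that $G_{s_0}$ has only its triple zero near $1$. So $G_{s_0}>0$ on $[0,s_0)$ and $\chi(s_0)<0$ for $s_0$ near $1$. Consequently $\chi$ has no zero.

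Finally, $\langle F,sF,sE\rangle$ is Chebyshev on $(0,1)$ by \cite[Proposition 5]{GI} with $n=1$. Thus the Wronskians of the flag $\langle F\rangle\subset\langle F,sF\rangle\subset\langle F,sF,sE\rangle\subset\cW$ do not vanish on $(0,1)$. They do not vanish at $0$ either, by the orders of vanishing there.
\end{proof}

The next lemma is a known property of principal solutions \cite{H}.

\begin{lemma}\label{end}
Let $\langle\phi_0,\dots,\phi_d\rangle$ be a Chebyshev space of dimension $d+1$ on $(-\delta,1)$, with $\phi_j=o(\phi_0)$ at $1$ for $j\ge1$. Then $\langle\phi_1,\dots,\phi_d\rangle$ is Chebyshev there.
\end{lemma}

\begin{proof}
Let $D(t_1,\dots,t_d)$ be $\det(\phi_j(t_l))_{1\le j,l\le d}$ divided by the Vandermonde determinant. We must show that $D$ has no zero. The analogous quotient of order $d+1$ has a fixed sign. Letting its extra point tend to $1$, we see that $D$ does not change sign. If $D(t_1,\dots,t_d)=0$, then $D(t,t_2,\dots,t_d)\prod_{l\ge2}(t-t_l)$ is an element of the space with $d+1$ zeros, so it vanishes identically. Changing the variables one at a time gives $D\equiv0$, which is false.
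\end{proof}

\section{Asymptotic expansions near the outer boundary}

\begin{lemma}\label{saddle}
Consider an analytic family of vector fields with a hyperbolic saddle $S$, and an analytic family of functions $\omega$. Suppose that at a given parameter value the stable eigenvalue is $-j$ times the unstable one, $j\in\{1,2\}$. Put $\sigma=j-\frac12$. Let $u$ be a coordinate on a transversal to a stable separatrix, vanishing on it. For nearby parameters and small $u>0$, the orbit through $u$ meets a transversal to the unstable separatrix at distance $O(u^\sigma)$ from that separatrix, and between the transversals
\begin{equation}\label{exp}
\int\omega\,dt=l\ln u+b+cu+O(u^\sigma).
\end{equation}
The coefficients are continuous in the parameters, and $l$ is a negative multiple of $\omega(S)$. The $O$-terms are uniform and remain $O(u^\sigma)$ under repeated application of $u\,d/du$.
\end{lemma}

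\begin{proof}
Regular passages are analytic, so we may work near $S$. After a change of coordinates and time, the field is $Z=\xi\partial_\xi-\eta\mu(\xi,\eta)\partial_\eta$, with $\operatorname{Re}\mu>j-\frac14$ on the unit polydisc, and the transversals are $\eta=1$ and $\xi=1$.

There are analytic $\chi$ and $\tilde\omega$ with $\omega=\omega(S)+Z(\chi)+\xi^j\eta\,\tilde\omega$. Indeed, terms $\chi_1(\xi)$ and $\chi_2(\eta)$, found by quadrature, make the remainder divisible by $\xi\eta$. If $j=2$, add $\xi\chi_3(\eta)$, where $\chi_3-\eta\mu(0,\eta)\chi_3'$ is the coefficient of $\xi$ in the remainder. This equation has an analytic solution with $\chi_3(0)=0$, because $1/\mu(0,0)$ is not an integer.

For complex $u$ with $|\arg u|<1$, let $\xi$ move radially from $u$ to the unit circle, and then along the circle to $1$. On this path $|\eta|\lesssim|u/\xi|^{j-1/4}$. Hence the exit value $\eta_1$ and the integral of $\xi^j\eta\,\tilde\omega$ are $O(|u|^\sigma)$, and
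\[
\int\omega\,dt=-\omega(S)\ln u+\chi(1,\eta_1)-\chi(u,1)+O(|u|^\sigma).
\]
Cauchy's estimates in the sector give the bounds on the derivatives.
\end{proof}

In a chart at infinity, with the time of the Poincar\'e compactification, $y^jdt/C$ becomes $\omega_j\,dt$. The function $\omega_j$ is analytic where the quadratic part of $C$ is nonzero. For $j\le2$ it vanishes on the equator, while $\omega_3$ vanishes there only at the ends of the $x$-axis.

Let $a>0$. Take $\Sigma'$ transversal to the finite orbit of $\Gamma$, and $u=1/Y$. Apply Lemma \ref{saddle} forward at $S_2$ and backward at $S_1$. We find that each $A_j$ has an expansion \eqref{exp} with $\sigma=\frac32$, uniformly for $X$ near $X_a$.

For $X_a$ itself, \eqref{s} shows that $\tau$ is $u^2$ times a nonvanishing analytic function of $u$. By \eqref{ds}, $M'$ is a constant multiple of $(1-ks)^{-1/2}\sum n_jA_j$. Therefore
\begin{equation}\label{Mexp}
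M=\mu_0+\mu_1\tau\ln\tau+\mu_2\tau+\mu_3\tau^{3/2}+O(\tau^{7/4}),
\end{equation}
and this can be differentiated. The first nonzero number among $\mu_1,\mu_2,\mu_3$ has the same position as the first nonzero one among the coefficients $l,b,c$ of $\sum n_jA_j$.

If all $\mu_j$ vanish, then $G=O(\tau^{3/4})$, so $G$ is a multiple of $\tau F$ by Proposition \ref{cheb}. Then $M/\sqrt{1-ks}$ is monotone and vanishes at both ends, so $N=0$ by Lemma \ref{inj}. Thus $N\mapsto(\mu_0,\dots,\mu_3)$ is an isomorphism. For $N\ne0$ we define the \emph{index} $\nu(N)$ as the least $j$ with $\mu_j\ne0$.

For $a=0$ we have $C=\frac12x^2+3y+\frac32$. As $s\to1$, the functions $M_0$ and $M_1$ have positive finite limits, while $M_2\to\infty$ and $M_3/M_2\to\infty$. Here we define
\[
\nu(N)=\begin{cases}0&\text{if }n_3\ne0,\\ 1&\text{if }n_3=0,\ n_2\ne0,\\ 2&\text{if }n_3=n_2=0,\ M(1)\neq0,\\ 3&\text{otherwise.}\end{cases}
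\]

\begin{proposition}\label{count}
For every $a\in[0,1]$ and $N\ne0$, the function $M(s)/s$ has at most $3-\nu(N)$ zeros in $[0,1)$.
\end{proposition}

\begin{proof}
Lemmas \ref{inj} and \ref{inW}, Proposition \ref{cheb} and Rolle's theorem show that the functions $M/s$ form a four-dimensional Chebyshev space on $(-\delta,1)$. The index orders them by their size at $s=1$. Apply Lemma \ref{end} $\nu(N)$ times.
\end{proof}

From now on we consider a sequence of systems $X_i\to X_a$ with
\begin{equation}\label{seq}
N_i\ne0,\qquad N_i/|N_i|\to\bar N,\qquad \nu=\nu(\bar N).
\end{equation}
We omit the subscript $i$ and pass to subsequences freely. Limits and the symbols $o$, $O$, $\lesssim$, $\asymp$ refer to $i\to\infty$, and all conclusions are meant for large $i$. A \emph{far cycle} is a sequence of limit cycles around the focus whose heights tend to infinity.

\begin{proposition}\label{far1}
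If $a>0$, there are at most $\nu$ far cycles, counted with multiplicity.
\end{proposition}

\begin{proof}
A far cycle tends to $\Gamma$, and $C\asymp1+x^2+y^2$ inside it. So \eqref{green} and dominated convergence give $\mu_0(\bar N)=0$. This settles $\nu=0$. Otherwise write
\[
\Theta/|N|=l\ln u+b+cu+O(u^{3/2}).
\]
The coefficients converge to those of $\bar N$. For small $u$ we obtain the following.
\begin{itemize}
\item If $\nu=1$, then $\lim l\ne0$, so $\Theta\ne0$.
\item If $\nu=2$, then $\lim b\ne0$, so $(\Theta/\ln u)'\ne0$.
\item If $\nu=3$, then $\lim c\ne0$, so $(u\,d/du)^2\Theta\ne0$.
\end{itemize}
Thus $\Theta$ has at most $\nu-1$ zeros, and \eqref{rolle} completes the proof.
\end{proof}

\section{The hemicycle}

We now prove the same bound for $a=0$. Here $p\to\frac13$, $f,g\to1$ and $q,e,\epsilon,\beta\to0$. Put $r=|q|+|e|^{1/2}$. The formulas of Lemma \ref{div} give
\begin{equation}\label{n}
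\begin{aligned}
n_3&=\tfrac9{10}q\big(e+\tfrac6{25}q^2+o(r^2)\big),&
n_2&=o(q)+O(\epsilon r^2),\\
n_1&=\tfrac{18}5\epsilon+\tfrac95q+o(|q|+|\epsilon|+|\beta|),&
n_0&=3\beta-\tfrac95\epsilon+o(|\epsilon|+|\beta|).
\end{aligned}
\end{equation}
Take $\Sigma'=\{x=0,\ |y|<\frac12\}$. Call a sequence $Y\to\infty$ \emph{admissible} if $Y$ is at most the height of some closed orbit around the focus. The orbit through such a point stays in $y>0$ for all time.

Put $\rho=\max(Y^{-1/2},r)$, and let $(q/\rho,e/\rho^2)\to(\hat q,\hat e)$. In the rescaled variables $(\rho x,\rho^2y,t/\rho)$, the system $X$ and the polynomial $\rho^2C$ converge to
\begin{equation}\label{Z}
\begin{gathered}
\dot x=\tfrac13x^2+\hat qxy+\hat ey^2-y,\qquad\dot y=xy,\\
\bar C=\tfrac12x^2-\tfrac65\hat qxy+\big(\tfrac{27}{50}\hat q^2-\tfrac34\hat e\big)y^2+3y .
\end{gathered}
\end{equation}
We say that $Y$ has
\begin{itemize}
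\item \emph{type} 0 if $\hat q=\hat e=0$, that is, if $r^2Y\to0$;
\item \emph{type} I if $\hat q=0\ne\hat e$;
\item \emph{type} II if $\hat e=-\frac6{25}\hat q^2\ne0$;
\item \emph{type} III otherwise.
\end{itemize}

The rescaling collapses the passage along the line $y=0$ to the origin. The next lemma controls this passage, in the original variables.

\begin{lemma}\label{pass}
There are constants $0<z_1<z_0$ with the following property. Fix $\ell\in(0,1]$, put $L=\ell/\rho$ and $w(x)=(g+px^2)^{1/(2p)}$, and define $z$ by $y=zL^2w(x)/w(L)$. Suppose that the orbit through an admissible point reaches $x=-L$ in forward time and $x=L$ in backward time, both with $z\le z_1$.

Then every real or complex solution with $|z(\pm L)|\le2z_1$ continues as a graph over $x$ up to $x=0$, with $|z|\le z_0$. The integrals $T_j^\pm$ of $y^jdt/C$ along these graphs are holomorphic in $z(\pm L)$. Uniformly in $z(\pm L)$,
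\[
T_0^\pm\to T>0,\qquad T_1^\pm\to0,\qquad |T_j^\pm|\lesssim L^{2j-3}\quad(j=2,3),
\]
where $T$ and the implied constants do not depend on $\ell$.
\end{lemma}

\begin{proof}
Since $1/p\to3$, for $|x|\le L$ and $|z|\le z_0$ we have
\begin{equation}\label{yb}
|y|\lesssim z_0L^{-1/2}(1+|x|)^{5/2}\lesssim z_0(1+x^2),\qquad |qxy|+|ey^2|\lesssim|y| .
\end{equation}
For small $z_0$ it follows that $|\dot x|\asymp|C|\asymp1+x^2$. The equation of the orbits is
\[
\frac{dz}{dx}=zx\Big(\frac1{\dot x}-\frac1{g+px^2}\Big)-\frac{\beta w(L)}{L^2}\cdot\frac1{w(x)\dot x}.
\]
By \eqref{yb}, the coefficient of $z$ is dominated by a function with integral $O(z_0+|\epsilon|)$. We make this integral less than $\ln2$. The integral of $1/|w\dot x|$ over each half of $[-L,L]$ is $\asymp1$.

If $\beta\ge0$, the given forward orbit satisfies $0<z\le2z_1$ on $[-L,0]$. Integrating the equation gives $|\beta|w(L)/L^2\lesssim z_1$. If $\beta<0$, the backward orbit gives the same bound. For $z_1\ll z_0$, Gronwall's inequality now keeps all the stated solutions in $|z|<z_0$. The estimates follow from \eqref{yb} and $|dt/C|\lesssim(1+x^2)^{-2}|dx|$, with $T=\int_0^\infty6(x^2+3)^{-2}dx$ by dominated convergence.
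\end{proof}

Denote Wronskians by $W$. Whether a Wronskian vanishes does not depend on the coordinate on $\Sigma$.

\begin{lemma}\label{wr}
Let $Y$ be admissible of type \textup{0, I} or \textup{II}. With $\rho$ frozen, put $(B_0,B_1,B_2,B_3)=(A_0,A_1,\rho A_2,\rho^3A_3)$ and
\[
\tilde B_0=B_0+O(1)B_1+o(1)B_2,\qquad \tilde B_j=B_j+o(1)B_0+o(1)B_1\quad(j=2,3),
\]
where the coefficients are any sequences of constants of the stated size. These functions are defined near $Y$, and at $Y$ the following hold.
\begin{itemize}
\item[(i)] $B_3>0$, $|B_j|\lesssim B_3$, and $W(\tilde B_0,B_3)\ne0$.
\item[(ii)] For types \textup0 and \textup{II}, none of $\tilde B_0$, $W(\tilde B_0,B_2)$, $W(\tilde B_0,B_2,B_3)$, $\tilde B_2$, $W(\tilde B_2,\tilde B_3)$ vanishes.
\item[(iii)] If $Y$ is the height of a closed orbit, then $C\gtrsim1+x^2+y+\rho^2y^2$ inside it.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. The limit system.} For $j=2,3$, let $\bar B_j$ be the integral of $y^jdt/\bar C$ along the orbit of \eqref{Z} through $(0,1/u)$.

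For types 0 and I, $\bar Cy^{-2/3}$ is a first integral. The orbit is a loop at the origin when $u>\max(\hat e,0)$. The substitution $y=v^3/u$ gives
\begin{equation}\label{BI}
\bar B_3=\frac{\sqrt{2/3}}{u-\hat e/4}\int_0^1\frac{v^5\,dv}{\sqrt{u(1-v)-\frac14\hat e(1-v^4)}} .
\end{equation}
So $d\bar B_3/du<0$, and this includes $u=0$ when $\hat e<0$. For type 0, $\bar B_j$ is a positive multiple of $u^{3/2-j}$. If $\hat e>0$, the loops end at two separatrices of the saddle $(0,1/\hat e)$, which has zero trace. If $\hat e<0$, they end at a hemicycle with hyperbolic saddles at the ends of the $x$-axis. There the eigenvalue along the equator is $-2$ times the other one.

For type II we may assume $\hat q<0$, by the symmetry $(x,t)\mapsto(-x,-t)$. Put
\[
R=(2\bar C)^{1/2},\qquad\theta=(x-\tfrac65\hat qy)/R,\qquad v=\tfrac12(3\theta-\theta^3).
\]
Then $6y=R^2(1-\theta^2)$ and $\dot\theta=-y/R$. Along each orbit $(1-\theta^2)/R=\frac25|\hat q|(H-v)$ with $H$ constant. The loops correspond to $H>1$. They end at a contour through two saddles at infinity like $S_1$ and $S_2$, and $H-1\asymp u^2$ as $u\to0$. Up to positive factors,
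\[
\bar B_2=\int_{-1}^1\frac{1-\theta^2}{H-v}\,dv,\qquad
\bar B_3=\int_{-1}^1\frac{(1-\theta^2)^4}{(H-v)^3}\,dv=\frac{16}9\int_{-1}^1\frac{5\theta^2-1}{H-v}\,dv .
\]
The last equality comes from two integrations by parts. Both functions have negative derivative in $H$. The ratios $\bar B_3/\bar B_2$ and $\bar B_3'/\bar B_2'$ are nonconstant fractional linear functions of the mean of $\theta^2$ over $0<v<1$, with the respective weights
\[
\frac1{H^2-v^2}\qquad\text{and}\qquad\frac{H^2+v^2}{(H^2-v^2)^2}.
\]
The logarithmic derivative of each weight in $H$ decreases with $v$, whereas $\theta^2$ increases. So both means have negative derivative in $H$. Finally, $1-\theta^2\asymp\sqrt{1-v}$ near $v=1$ gives
\begin{equation}\label{BII}
\bar B_2|_{H=1}-\bar B_2\asymp\sqrt{H-1}\asymp u\qquad(u\to0).
\end{equation}
In particular, the functions $2T,0,\bar B_2,\bar B_3$ satisfy (i) and (ii) on every loop.

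In all cases the loops and separatrices approach the origin with $y=O(|x|^3)$, so Lemma \ref{pass} applies for every small $\ell$. On the closed region filled by the loops, $\bar C$ is positive away from the origin, and its quadratic part is positive on the arcs at infinity. Near the origin the estimate in (iii) is clear from the coefficients of $C$. This proves (iii).

\emph{Step 2. Suppose $\rho^2Y$ tends to the top of a loop.} Cut the arc $P_-P_+$ into the two end pieces of Lemma \ref{pass} and a middle part. After rescaling, the middle part is a regular perturbation of an arc of the loop. Its contribution to $A_j$ is $\rho^{3-2j}$ times a convergent integral. So the $B_j$ are holomorphic and bounded in a fixed complex neighborhood of the limit point, with $B_0\to2T$ and $B_1\to0$. The end pieces contribute $O(\ell)$ to $B_2$ and $B_3$. Letting $\ell\to0$, we get $B_j\to\bar B_j$ at real points. By Vitali's theorem the derivatives converge too. Now (i) and (ii) follow from Step 1.

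\emph{Step 3. Suppose $\rho^2Y$ tends to the end of the family of loops.} This is the only other case. Indeed, if $\hat e>0$, an admissible point lies below the saddle on $\Sigma$, because a closed orbit surrounds only one singular point.

Apply Lemma \ref{saddle} to the middle part. At infinity use $u=1/(\rho^2Y)$ and $\sigma=\frac32$. At the finite saddle use a coordinate $u$ on a transversal to the stable separatrix, and $\sigma=\frac12$. The end pieces are holomorphic in the exit coordinates, so they add a constant and $O(u^\sigma)$. Thus
\[
B_j=l_j\ln u+b_j+c_ju+O(u^\sigma),\qquad u\to0 .
\]
As in Step 2, $l_j$ and $b_j$ converge to the coefficients of $2T,0,\bar B_2,\bar B_3$, and so do the $c_j$ when $\sigma=\frac32$. Compute the Wronskians with $u\,d/du$.
\begin{itemize}
\item Type I, $\hat e>0$. Here $\lim l_3<0$ and $W(\tilde B_0,B_3)\sim2Tl_3$.
\item Type I, $\hat e<0$. All $l_j$ are zero. By \eqref{BI}, $\lim b_3>0$ and $\lim c_3\ne0$. So $W(\tilde B_0,B_3)\sim2Tc_3u$.
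\item Type II. Here $l_0=l_1=l_2=0$, $\lim l_3<0$ and $\lim b_2>0$. By \eqref{BII}, $\lim c_2\ne0$. So $W(\tilde B_0,B_3)\sim2Tl_3$, and the five functions in (ii) are asymptotic to $2T$, $2Tc_2u$, $-2Tc_2l_3u$, $b_2$ and $b_2l_3$.
\end{itemize}
This proves (i) and (ii).
\end{proof}

\begin{lemma}\label{III}
If $Y$ is admissible of type \textup{III}, then $\Theta(Y)$ is defined and nonzero.
\end{lemma}

\begin{proof}
By \eqref{n}, $|n_3|\asymp r^3$, while $n_0,n_1,n_2/r\to0$. Fix a small $\delta>0$ with $Y\ge Y'=\delta r^{-2}$. The system rescaled at $Y'$ is close to that of type 0, so Lemma \ref{pass} applies to the arc $\gamma'$ through $Y'$. The orbit through $Y$ is trapped between $\gamma'$ and a closed orbit, where there is no singular point. By the Poincar\'e--Bendixson theorem it reaches $\Sigma'$ in both directions. Call the resulting arc $\gamma$.

Choose $\delta'<\delta/2$ so small that the middle part of $\gamma'$ lies above the level $y=\delta'r^{-2}$, and that $\delta'r^{-2}\le z_0L^2$. Each half of $\gamma$ crosses this level once.

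Below the level, $\gamma$ lies outside $\gamma'$, so $y\lesssim z_0(1+x^2)$ on it. Also $|qxy|\le|x|\sqrt{\delta'y}$ and $|e|y^2\le\delta'y$. Hence $\dot x\asymp C\asymp1+x^2$ there. The integral of $y^jdt/C$ over this part is $O(1)$ for $j=0,1$ and $O(1/r)$ for $j=2$. So this part contributes to $\Theta$ a term $o(1)$ and a term with the sign of $n_3$.

Above the level, $N=n_3y^3(1+o(1))$. On $C=0$ we have $X(C)=-N$, which has a fixed sign here. Since $C>0$ at both ends of this part of $\gamma$, it is positive throughout.

Now rescale with $\rho=r$, and put $\hat Y=r^2Y\ge\delta$. In the disc of radius $\hat Y/2$ about the top of $\gamma$, both the speed and $r^2C$ are $O(1+\hat Y^2)$. Therefore the integral of $|n_3|y^3dt/C$ over the upper part is $\gtrsim\hat Y^4/(1+\hat Y^2)^2\gtrsim1$. Hence $\Theta\ne0$.
\end{proof}

\begin{lemma}\label{zeros}
Let $J$ be a sequence of compact intervals of admissible points, with $\min J\to\infty$. Let $\rho_1$ be the value of $\rho$ at $\min J$. Then $\Theta$ has in $J$
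\begin{itemize}
\item[(a)] at most two zeros if $n_1=O(n_0)$;
\item[(b)] at most one zero if $|n_0|+|n_1|=o(|n_2|/\rho_1+|n_3|/\rho_1^3)$;
\item[(c)] no zero if $|n_0|+|n_1|+|n_2|=O(n_3)$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemmas \ref{wr} and \ref{III} hold for every choice of points $Y\in J$, so their conclusions are uniform on $J$. They show that $\Theta(Y)\ne0$ whenever
\begin{equation}\label{dom}
|n_0|+|n_1|+|n_2|/\rho=o(|n_3|/\rho^3).
\end{equation}
This proves (c).

In case (a) write $\Theta=n_0(A_0+O(1)A_1)+n_2A_2+n_3A_3$. In case (b) write $\Theta=n_2\tilde A_2+n_3\tilde A_3$, where
\[
\tilde A_j=A_j+\rho_1^{3-2j}\big(o(1)A_0+o(1)A_1\big).
\]
Since $\rho\le\rho_1$ on $J$, Lemma \ref{wr}(ii) shows that the successive Wronskians of these three, or two, functions do not vanish at points of type 0 or II. Every sequence with $r^2Y\to0$ has type 0. Hence, for some $\delta>0$, the Wronskians do not vanish on $J^-=J\cap\{r^2Y\le\delta\}$. The stated bounds therefore hold on $J^-$.

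The points of $J^+=J\setminus J^-$ have $\rho\asymp r$ and a common type, determined by the limit of $(q/r,e/r^2)$. For type II the Wronskians do not vanish on all of $J$. For type III there is no zero in $J^+$.

For type I, \eqref{n} gives $|n_3|/r^3\asymp|q|/r$ and $\epsilon=O(|n_0|+|n_1|+|q|)$. Therefore
\[
n_2/r=o(|n_0|+|n_1|+|n_3|/r^3).
\]
In case (b), and in case (a) with $n_0=o(n_3/r^3)$, this implies \eqref{dom} on $J^+$. So there is no zero in $J^+$. There remains case (a) with $n_3/r^3=O(n_0)$. Then $n_2/r=o(n_0)$, so $\Theta=n_0\tilde B_0+n_3A_3$ at every point of $J$. By Lemma \ref{wr}(i), $\Theta$ has at most one zero in $J$.
\end{proof}

\begin{proposition}\label{far0}
If $a=0$, there are at most $\nu$ far cycles, counted with multiplicity.
\end{proposition}

\begin{proof}
Take finitely many far cycles, and let $J$ be the smallest interval containing their heights. We use \eqref{rolle} throughout. Let $M$ be the generating function of $\bar N=\sum\bar n_jy^j$.

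If $\nu=3$, then $\bar n_0\ne0$, and Lemma \ref{zeros}(a) gives at most three cycles.

Let $\nu=2$. If $\min J$ has type III, then so do all points of $J$, and there is at most one cycle. Otherwise apply \eqref{green} to the innermost of the chosen cycles. By Lemma \ref{wr}(iii), inside it
\[
\int C^{-\lambda-1}dx\lesssim(1+y+\rho_1^2y^2)^{-11/4}.
\]
By dominated convergence, the terms with $n_0$ and $n_1$ contribute $|N|(M(1)+o(1))$, and $M(1)\ne0$. The other two terms are $O(|n_2|\rho_1^{-1/2}+|n_3|\rho_1^{-5/2})$. The total is zero, so Lemma \ref{zeros}(b) applies and gives at most two cycles.

Let $\nu\le1$. Then $|M|\to\infty$, so $MM'>0$ on a sequence of ovals tending to $\Gamma$. At the height of each of these ovals, $\Delta\Delta'>0$ for large $i$ by \eqref{green}. We can therefore extend $J$ to the left, keeping $\min J\to\infty$, so that $\Delta\Delta'>0$ at $\min J$. Then $\Delta$ has no more zeros in $J$ than $\Theta$. Now apply Lemma \ref{zeros}(b) if $\nu=1$, and Lemma \ref{zeros}(c) if $\nu=0$.
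\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of \textup{(i)}]
Suppose that systems $X_i\to X_a$ each have at least four limit cycles around the focus, counted with multiplicity. Then $N_i\ne0$. Otherwise the focus would be a center by \eqref{id}, and its period annulus would end inside or on a limit cycle. This is impossible, because the return map is analytic and the cycle surrounds no other singular point.

So we may assume \eqref{seq}. Let $M$ be the generating function of $\bar N$. We may also assume that the heights of the cycles converge in $[1,\infty]$. Then each cycle tends to the center, tends to an oval, or is far.

Near an oval $\gamma_{s_0}$, formula \eqref{green} shows that $\Delta/|N|$ tends to $\pm\frac52M$ with all derivatives. So the number of cycles tending to $\gamma_{s_0}$ is at most the multiplicity of $s_0$ as a zero of $M$.

Near the center, use polar coordinates about the focus. The integral \eqref{green} over one turn is an analytic function of the initial radius. It has a double zero at radius $0$, and each small limit cycle gives one positive and one negative zero. Since $s$ is comparable to the square of the radius, the number of small cycles is at most the multiplicity of $0$ as a zero of $M/s$.

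By Proposition \ref{count}, at most $3-\nu$ cycles are therefore not far. By Propositions \ref{far1} and \ref{far0}, at most $\nu$ are far. This is a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $0<a<1$. Besides the center, \eqref{UV} has the singular points given by $\psi=0$ and $2aU^3+3mU^2+m^2=0$. This cubic has one real root and two nonreal roots. By B\'ezout's theorem these four singular points are simple and there are no others. The real one on $\psi=0$ has eigenvalues $2(U-aV)$ and $3(U-aV)$. So every nearby system has exactly two real singular points, the focus and a node with distinct eigenvalues. No closed orbit surrounds the node.
\end{proof}

\begin{proof}[Proof of \textup{(iii)} and of the last assertion]
Choose any three ovals, and $N\ne0$ such that $M$ vanishes on them. These zeros are simple by Proposition \ref{count}. If $0<a<1$, Lemma \ref{inW} gives perturbations with a limit cycle near each of the three ovals, as in \cite[Theorem 1.2]{MZ}. The ovals depend continuously on $a$, so the same holds for $a=0,1$ by approximation. Taking the ovals close to $\Gamma$ proves (iii).

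Finally, take a small simply connected neighborhood of $\overline{\cP}$ in the Poincar\'e disc. If $a>0$, the focus is the only finite singular point of a nearby system in it. If $a=0$, there may be one more, with $y\sim1/e>0$, and it is a saddle. Hence all limit cycles in this neighborhood surround the focus, and (i) applies.
\end{proof}

\section{Comments}

Statement (ii) is false for $\alpha=-2$, by the mechanism of Shi's example \cite{Sh}. For $a=0$ choose $\bar N$ such that $M$ has three simple zeros in $(0,1)$. Then $\bar n_3\ne0$ by Proposition \ref{count}. In \eqref{X} take $f=g=1$, $e=-\delta$ and $q=-\delta^2$ with $\delta>0$ small. The quotients $n_j/q$ are analytic in $(p,\epsilon/q,\beta/q,\delta)$. At $\delta=0$ we have
\[
\frac{n_3}q=0,\qquad \frac{n_2}q=\frac{3p-1}{(2p+1)(1-2p)(1-p)}.
\]
By \eqref{n} and the implicit function theorem, we can choose $(p,\epsilon/q,\beta/q)$ near $(\frac13,-\frac12,-\frac3{10})$ so that $N$ is a nonzero multiple of $\bar N$. This gives three limit cycles around the focus.

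Since $\beta>0$, the half-plane $y<0$ is positively invariant. Its only finite singular point is a source with $y\sim-1/\delta$. The only singular points at infinity are the two saddles on the $x$-axis, and the finite stable separatrix of the right one lies in $y>0$. The Poincar\'e--Bendixson theorem then gives a fourth limit cycle in $y<0$.

For $\alpha=\pm2$ we have not bounded the number of limit cycles around such a second focus. They are not contained in a small neighborhood of $\overline{\cP}$, so they do not affect its cyclicity.

\end{document}
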